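# Existence, Uniqueness and Selection of Saffman–Taylor Fingers with Kinetic Undercooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study symmetric travelling fingers in a Hele-Shaw channel with kinetic undercooling $c>0$. For every $c$ and every relative width $\lambda\in(0,1)$ there is exactly one finger, possibly with a corner at its tip. It can be analytic only if $\lambda>\max(\frac12,c)$, and for every $c<1$ it is analytic for infinitely many $\lambda$. The zeros of the Stokes constant of the inner equation are shown to be positive, simple and infinite in number, which establishes the hypothesis of Xie's conditional selection theorem. For small $c$ we find all analytic fingers whose width is bounded away from $1$: there is exactly one for each zero in the corresponding range.

## 1. Introduction

### 1.1. Background

Saffman and Taylor [7] observed that air driven into a liquid-filled Hele-Shaw channel forms a finger of relative width close to $\frac12$, although the unregularized model has a finger of every width. Surface tension resolves this degeneracy through exponentially small terms. See [3, 6] for formal and numerical work and [9] for rigorous results.

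Kinetic undercooling is a different regularization, in which the potential on the interface is proportional to the normal velocity. Chapman and King [2] predicted by exponential asymptotics that it selects countably many analytic fingers, with $\lambda-\frac12$ of order $c^{2/3}$ on each branch. Dallaston and McCue [4] computed a continuum of corner-free fingers. Gardiner, McCue, Dallaston and Moroney [5] computed two analytic branches, the first of which ends at $c=1$.

The closest rigorous result is due to Xie [8], and we know of no later one. It states that if the Stokes constant of a certain inner equation has a simple zero, then for small undercooling there is a corresponding analytic finger of width near $\frac12$. No zero is proved to exist there. Xie also reports, from separate work, that for small undercooling no analytic finger has $\lambda<\frac12$.

In this paper we remove the hypothesis on the Stokes constant and classify the selected fingers. We also settle the existence of analytic fingers without any smallness assumption.

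### 1.2. Mathematical Formulation

The channel has half-width $1$. The finger has half-width $\lambda$ and unit speed. The potential $\phi$ is harmonic in the liquid, has no flux through the walls, and satisfies $\partial_n\phi=v_n$ and $\phi=cv_n$ on the interface. Put
$$k=\frac{\pi c}{1-\lambda},\qquad \gamma=\frac{\lambda}{1-\lambda},\qquad L=\pi\log(1+\gamma).$$

We use the conformal variable $\xi$ of [8], together with $t=\xi^2$ and $\zeta=\log(1+t)$. Half of the liquid region corresponds to the strip $\Sigma=\{0<\operatorname{Im}\zeta<\pi\}$. Its boundary consists of the *interface* $\zeta>0$, the *tip* $\zeta=0$, the *axis* $\zeta<0$ and the *wall* $\operatorname{Im}\zeta=\pi$.

In the frame of the finger the complex potential is $(1-\lambda)\zeta/\pi$. Write the derivative of the conformal map as $-(1-\lambda)R(\zeta)/\pi$. On the interface let $\theta=\arg R$ and $\vartheta=\frac\pi2-\theta$, so that $v_n=\sin\theta$. Since $R$ is positive on the axis and the wall,
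$$R(\zeta)=\exp\Big(\frac1\pi\int_0^\infty\frac{\theta(s)\,ds}{1-e^{\zeta-s}}\Big),\qquad \int_0^\infty\theta=L. \tag{1.1}$$
Differentiating $\phi=cv_n$ along the interface gives $1-|R|\cos\theta=k\theta'\cos\theta$. Hence $\cos\theta$ never vanishes, and
$$k\theta'=\sec\theta-|R|\qquad(\zeta>0). \tag{1.2}$$
This is the system used in [2, 4, 5]. Equation (1.14) of [8] gives (1.2) with $k=2\epsilon^2$.

**Definition 1.1.** A *finger* is a solution $\theta\in C^1(0,\infty)\cap L^1$ of (1.1)–(1.2) with $|\theta|<\frac\pi2$. It is *corner-free* if $\vartheta(0+)=0$. It is *analytic* if $\vartheta$ extends to an odd holomorphic function of $\xi$ near $0$.

For $w=-ie^{i\theta}$, equation (1.2) reads
$$kw'=\frac{2}{w^2-1}-(R-2), \tag{1.3}$$
which also makes sense off the interface. Set
$$h=(k/4)^{1/3},\qquad G=hw,\qquad r=\frac{R-2}{2h^2},\qquad \delta=r(-\infty)=\frac{\gamma-1}{2h^2}.$$
Then (1.3) becomes
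$$2G'=\frac1{G^2-h^2}-r. \tag{1.4}$$

The *inner equation* of [2, 8] is the case $h=0$, $r=\delta+e^z$:
$$2G'=G^{-2}-\delta-e^z. \tag{1.5}$$
It is equation (1.20) of [8], with $y=e^{z/2}$ and $\alpha=2^{1/3}\delta$. It has unique solutions $G_\pm\sim e^{-z/2}$ as $\operatorname{Re}z\to+\infty$ along $\operatorname{Im}z=\pm\frac{2\pi}3$ (see §4.1). The *Stokes constant* is
$$S(\delta)=\lim_{z\to+\infty}\frac{G_+(z)-G_-(z)}{2i}\exp\big(\tfrac23e^{3z/2}+3\delta e^{z/2}-\tfrac32z\big). \tag{1.6}$$
For real $\delta$ it vanishes exactly when $G_+$ is real for large real $z$, which is the selection condition of [8].

### 1.3. Notations

The letter $C$ denotes positive constants, and $V=\{-\frac{2\pi}3<\arg G<0\}$. For equation (1.4) we choose a branch $G_0=(h^2+1/r)^{1/2}$ and define
$$q=\frac{2G'}r=\frac1{r(G^2-h^2)}-1,\qquad T'=r^2G_0,\qquad E=\frac{d\log r}{dT},\qquad \chi=\frac{h^2r}{1+h^2r}.$$
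For (1.3) these become $q=kw'/(R-2)$, $T'=(R-2)^{3/2}R^{1/2}/k$ and $\chi=(R-2)/R$.

A solution is *slow* where $|q|$ is small and $G/G_0$ is near $1$. A path is *descending* if $|\arg dT|\le\frac\pi2-\eta$ along it, for some fixed $\eta>0$. Lemma A.1 in the appendix says that a slow solution stays slow along descending paths on which $E$ is small. If a continuous family of such paths fills a region, the continuations form one holomorphic solution there.

Suppose that $r$ is holomorphic in $e^\zeta$ near $e^\zeta=0$, and that $\operatorname{Re}T'>0$ there. Then $G_*$ denotes the unique solution that is slow at $\operatorname{Re}\zeta=-\infty$ (Lemma A.1(d)). By uniqueness it is holomorphic in $e^\zeta$, and for real data it is real on the axis and the wall.

### 1.4. Main Results

**Theorem 1.2.** *For every $c>0$ and $\lambda\in(0,1)$ there is exactly one finger. It is convex, is real-analytic away from the tip, and depends continuously on $(c,\lambda)$.*

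**Theorem 1.3.** *Every corner-free finger has $\lambda>c$, and every analytic finger has $\lambda>\frac12$. For each $c\in(0,1)$ there are infinitely many analytic fingers, with widths accumulating at $1$. Thus analytic fingers exist if and only if $c<1$.*

**Theorem 1.4.** *The function $S$ is entire, and all its zeros are positive and simple. They form a sequence $\delta_1<\delta_2<\cdots$ with $\delta_n^{3/2}=n+\frac3{10}+o(1)$.*

For $\lambda>\frac12$ put
$$\mu(c,\lambda)=\frac{(2\lambda-1)^{3/2}}{\pi c(1-\lambda)}=\delta^{3/2}(1+h^2\delta)^{1/2}=T'(-\infty).$$

**Theorem 1.5.** *Let $\lambda^*\in(\frac12,1)$ and $\eta>0$. For all sufficiently small $c$, the analytic fingers with $\lambda\le\lambda^*$ are finite in number. Their widths $\lambda_1(c)<\dots<\lambda_N(c)$ satisfy*
$$\big|\mu(c,\lambda_n(c))-\delta_n^{3/2}\big|<\eta\quad(1\le n\le N),\qquad N=\mu(c,\lambda^*)+O(1).$$
*In particular, for each fixed $n$,*
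$$\lambda_n(c)=\tfrac12+\tfrac12\big(\tfrac{\pi c}2\big)^{2/3}\delta_n+o(c^{2/3}).$$

The same proof gives Theorem 1.5 with $k$ held fixed in place of $c$, which is the convention of [8].

In §2 we prove Theorem 1.2 by a comparison principle. In §3 we continue $w$ into the strip and obtain the bound $\lambda>\frac12$. In §4 we count the zeros of $S$ in a large disc, and then find equally many on the positive axis. Theorem 1.5 is proved in §5, and Theorem 1.3 is completed in §6.

Testing symmetry by continuation to a complex turning point is the method of [2, 3, 8, 9], and formal asymptotics of the high branches appear in [2]. The convex-envelope argument in Lemma 2.3 follows an idea of [1]. We use no theorem from these papers.

## 2. Existence and Uniqueness of Fingers

Put $v(\zeta)=\int_\zeta^\infty\theta$ for $\zeta\ge0$, and $v=L$ for $\zeta\le0$. Integration by parts in (1.1) gives $\log|R|=\mathcal Hv$ on the interface, where
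$$\pi\mathcal Hv(\zeta)=v(\zeta)+\mathrm{p.v.}\!\int_{\mathbb R}\frac{v(\zeta)-v(s)}{4\sinh^2\frac{s-\zeta}2}\,ds .$$
Thus (1.2) is
$$e^{\mathcal Hv}=kv''+\sec v'. \tag{2.1}$$
Subsolutions satisfy (2.1) with $\le$, and supersolutions with $\ge$.

**Lemma 2.1.** *Let $v_1,v_2$ be bounded and continuous on $\mathbb R$, and let them be a $C^2$ subsolution and supersolution on an open interval $I\subset(0,\infty)$. If $v_1\le v_2$ outside $I$ and $\limsup_{+\infty}(v_1-v_2)\le0$, then $v_1\le v_2$. This remains true if $\exp$ is replaced by any strictly increasing function and $\sec$ by any function.*

*Proof.* At a positive maximum of $v_1-v_2$ we would have $v_1'=v_2'$, $v_1''\le v_2''$ and $\mathcal Hv_1>\mathcal Hv_2$. These contradict the two inequalities. ∎

In particular, there is at most one finger for each $(c,\lambda)$.

**Lemma 2.2.** *A finger exists, and $\theta\ge0$.*

*Proof.* Let $N$ be large. Replace $e^x$ by a continuous, strictly increasing function $e_N(x)\le\min(e^x,2N)$ that equals $e^x$ for $x\le\log N$. Replace $\sec p$ by $\sigma_N(p)=\min(\sec p,3N)$, extended by $3N$ for $|p|\ge\frac\pi2$.

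Consider the modified equation on $(0,N)$, with $v=L$ on $\zeta\le0$ and $v=0$ on $\zeta\ge N$. The nonlinear terms are bounded, and $\mathcal H$ is continuous from $H^1$ to $L^2$. Schauder's theorem therefore gives a solution $v_N$, which is $C^2$ in $(0,N)$. Comparison with constants gives $0\le v_N\le L$. Comparison with translates then gives $\theta_N=-v_N'\ge0$.

For $\bar v=L\min(1,e^{-a\zeta})$ with $a>0$ small, we have on $\zeta>0$
$$\mathcal H\bar v\ge a\cot(\pi a)\,\bar v\ge\tfrac14\bar v,\qquad k\bar v''+\sec\bar v'\le1+a^2(k+L)\bar v.$$
So $\bar v$ is a supersolution, and $v_N\le\bar v$.

Wherever $\theta_N\ge\frac\pi2$ we have $\theta_N'>0$. Since $\int\theta_N=L$, it follows that $\theta_N<\frac\pi2$ on $(0,N-L)$.

Zygmund's theorem [10] states that if $|u|\le\frac\pi4$, with conjugate function $\tilde u$, then $\int e^{p|\tilde u|}$ is bounded by a constant depending only on $p<2$. Apply it locally to $\theta_N-\frac\pi4$. It bounds $e_N(\mathcal Hv_N)$ in $L^{3/2}_{\rm loc}(0,\infty)$.

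Multiply $k\theta_N'=\sigma_N(\theta_N)-e_N(\mathcal Hv_N)$ by $\sigma_N(\theta_N)^{1/2}$ and a cutoff, and integrate. Since $\int_0^{\pi/2}\sec^{1/2}<\infty$, this bounds $\sigma_N(\theta_N)$, and hence $\theta_N'$, in $L^{3/2}_{\rm loc}$.

A subsequence of $\theta_N$ therefore converges in $C^{1/4}_{\rm loc}$. The limit satisfies (1.1), and satisfies (1.2) almost everywhere with $|R|$ continuous. It cannot attain the value $\frac\pi2$, because $\theta'$ would be positive nearby. Hence it is $C^1$. ∎

If $\theta$ is nonincreasing, (1.1) can be written as
$$\log R=\frac1\pi\int_{(0,\infty)}\log\Big(1-\frac{t'}t\Big)\,d\vartheta(t'). \tag{2.2}$$

**Lemma 2.3.** *The function $\theta$ is nonincreasing.*

*Proof.* Let $u$ be the convex envelope of $v$ on $[0,\infty)$, extended by $L$. It is $C^{1,1}_{\rm loc}$ on $(0,\infty)$. Suppose that $v-u$ has a positive maximum at $\zeta_1$. Let $(a,b)$ be the component of $\{u<v\}$ containing $\zeta_1$. Since $v$ is nonincreasing and tends to $0$, $b$ is finite and $u'=-\theta_1<0$ on $(a,b)$.

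At $b$ we have $v''\ge0$, so $\mathcal Hu\ge\mathcal Hv\ge\log\sec\theta_1$. The same holds at $a$ if $a>0$. If $a=0$, then $\mathcal Hu\to+\infty$ there, by (2.2) applied to $u$.

The function $\log|1-t'/t|$ is concave in $\log t$ on each side of $t'$. By (2.2), $\mathcal Hu$ is therefore concave in $\log t$ on $(a,b)$. Consequently
$$\mathcal Hv(\zeta_1)>\mathcal Hu(\zeta_1)\ge\log\sec\theta_1 .$$
This contradicts (2.1), because $v'(\zeta_1)=-\theta_1$ and $v''(\zeta_1)\le0$. ∎

We record some consequences. In $\Sigma$ we have $0<\arg R<\frac\pi2$, so the map $\int R\,d\zeta$ is univalent. By (2.2), $R$ increases along the axis, and
$$|R|\le(1+\gamma)\max(1,|t|^{-1/2}),\qquad 0\le-k\theta'\le|R|. \tag{2.3}$$
Hence $R$ is locally Hölder continuous up to the interface, and $R\to1$ uniformly as $\operatorname{Re}\zeta\to+\infty$.

If $m\ge0$ and $e^{m/\pi}\ge\hat k/k$, then $v+m$ is a supersolution for the parameter $\hat k$. So any two fingers satisfy
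$$|\hat v-v|\le|\hat L-L|+\pi|\log(\hat k/k)|. \tag{2.4}$$
Together with (2.3), this shows that $\theta$ and $R$ depend continuously on the parameters, locally uniformly away from the tip.

Equation (1.3) continues $w$ holomorphically to the upper side of the interface, where $|w|=1$. Reflection then shows that $\theta$ is real-analytic. **Theorem 1.2 is proved.**

Cauchy's theorem gives $\int_0^\infty\operatorname{Im}R=\pi\gamma$, so the finger does have half-width $\lambda$. By (1.2), an arc $(a,b)$ of the interface has height
$$\frac ck\int_a^b|R|\sin\theta=\frac ck\int_a^b\tan\theta+c\,\big[\cos\theta\big]_a^b. \tag{2.5}$$
Taking $(a,b)=(0,\infty)$ gives $\lambda>c$ for every corner-free finger.

## 3. Analytic Continuation into the Strip

**Lemma 3.1.** *Suppose that $w$ continues to a punctured closed upper half-disc at the tip, and that $w\to1$ at the tip. Then the finger is analytic if and only if $w$ is real at one point of the axis in this half-disc.*

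*Proof.* By (1.3), reality at one point implies reality on the whole segment. Then $i\log w$ is real for real $\xi$ and imaginary for imaginary $\xi$. Two reflections make it an odd holomorphic function on a punctured disc, and the singularity is removable. On the interface it equals $\vartheta$. The converse is immediate. ∎

**Lemma 3.2.** *Consider (1.4) with $h\ge0$ and $\operatorname{Im}r>0$, and let $Y$ be a primitive of $r$. Suppose that a solution takes values in $V$ on a half-disc $\{|Y-Y_1|<\rho,\ \operatorname{Im}Y>\operatorname{Im}Y_1\}$. Then it extends holomorphically to $Y_1$, and $G(Y_1)\in V$.*

*Proof.* We have
$$2G_Y=-1+\frac1{r(G^2-h^2)}.$$
This is bounded for large $G$, so $G$ is bounded near $Y_1$. By the local existence theorem, either $G$ extends holomorphically with $G(Y_1)\ne h$, or $G\to h$.

Suppose that $G\to h$. The equation for the inverse function gives $(G-h)^2\sim(Y-Y_1)/(2hr)$ if $h>0$, and $G^3\sim3(Y-Y_1)/(2r)$ if $h=0$. The argument of $(Y-Y_1)/r$ changes sign inside the half-disc. So $G$ crosses the real line, or one of the rays $\arg G\in\frac{2\pi}3\mathbb Z$. None of these meets $V$.

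Suppose next that $G$ extends and $G(Y_1)$ is real. Then $\operatorname{Im}G_Y\neq0$, so $\operatorname{Im}G$ changes sign along the diameter. This is impossible.

Finally, suppose that $G(Y_1)$ lies on the ray through $\tau=e^{-2\pi i/3}$. Since the half-disc is mapped into $V$, we have $2G_Y=p\tau$ with $p\ge0$. Hence $1/r=(G^2-h^2)(1+p\tau)$. The two factors have arguments in $[\frac{2\pi}3,\pi)$ and $(-\frac{2\pi}3,0]$. Thus $\operatorname{Im}(1/r)>0$, a contradiction. ∎

For a finger, put $Y=\int_0^\zeta r$ and
$$U_+=\{\zeta\in\Sigma:\ \operatorname{Im}Y>\pi\max(\delta,0)\}.$$

**Lemma 3.3.** *The function $w$ continues to $U_+$ with values in $V$.*

*Proof.* Integrating (1.3) along vertical segments shows that $w$ is holomorphic for large $\operatorname{Re}\zeta$, and that $w\to-i\in V$ uniformly there. On the interface, $w\in V$ as well.

Along the line $\operatorname{Im}\zeta=\beta$, the function $\operatorname{Im}Y$ increases strictly from $\delta\beta$ to $(\pi\gamma-\beta)/(2h^2)$. So each level curve of $\operatorname{Im}Y$ in $U_+$ is a graph over $\beta$ that runs from the interface to $\operatorname{Re}\zeta=+\infty$. The highest levels lie entirely where $\operatorname{Re}\zeta$ is large.

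Suppose that $w$ has been continued, with values in $V$, to all levels above a given level in $U_+$. Then it continues across that level curve with values in $V$. Near the two ends this follows from the first paragraph, and in between it follows from Lemma 3.2. By compactness the level can be lowered. ∎

We call this argument *sweeping*. It applies to any family of level arcs for which the solution is known to lie in $V$ on the highest arcs and near the ends of all the arcs.

**Corollary 3.4.** *Every analytic finger has $\lambda>\frac12$.*

*Proof.* Suppose that $\lambda\le\frac12$, so that $\delta\le0$. Near an analytic tip, $\xi R$ is holomorphic and nonzero. Hence $R\to+\infty$ along the axis, and $U_+$ contains a half-disc at the tip.

Let $(a,0)$ be the part of the axis on which $R>2$. Here $a=-\infty$ only if $\delta=0$, and then $R-2=O(e^\zeta)$. The points of $\Sigma$ adjacent to $(a,0)$ lie in $U_+$.

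Follow the real solution $w$ leftwards from the tip. Since $\operatorname{Im}w<0$ just above the axis, we have $w'\le0$. Thus $w>1$, and $w$ stays regular on $(a,0)$. By (1.3),
$$0<\frac2{w^2-1}\le R-2,\qquad k|w'|\le R-2 .$$
The second inequality keeps $w$ bounded as $\zeta\downarrow a$. The first then contradicts $R-2\to0$. ∎

## 4. Leading Inner Problem Analysis

### 4.1. Three special solutions

For (1.5) with $\operatorname{Re}z$ large, we have $T\sim\frac23e^{3z/2}$ and $E=O(1/T)$. Every point with $|T|$ large and $|\arg T-\pi|\le\frac{3\pi}2-\eta$ is reached from infinity by a descending half-line on which $|T|$ is never much smaller than at that point.

Lemma A.1 therefore gives a solution $G_+$ in this sector, with $q=O(1/T)$, that depends holomorphically on $\delta$. It is the only solution that is slow at infinity along a descending curve with $\frac\pi2<\arg T<\frac{3\pi}2$. Put $G_-(z;\delta)=\overline{G_+(\bar z;\bar\delta)}$.

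By Lemma A.1(c), the limit (1.6) exists and is entire. On any disc in the $\delta$-plane, $S$ is a nonvanishing holomorphic multiple of $(G_+-G_-)(z_*)$, provided that $z_*$ is real and large.

Now let $\delta>0$. Put $Y=\delta z+e^z$, $z_0=\log\delta+i\pi$ and $Y_0=Y(z_0)$. The map $Y$ takes $\Sigma$ conformally onto the upper half-plane, slit horizontally to the left of $Y_0$. Let $U_+$, $\Gamma$ and $U_-$ be the parts of $\Sigma$ on which $\operatorname{Im}Y>\pi\delta$, $=\pi\delta$ and $<\pi\delta$.

With $b=\pi-\operatorname{Im}z$, we have $|e^z|<\delta b/\sin b$ in $U_-$. Hence $\operatorname{Re}r>0$ in $U_-$.

**Lemma 4.1.** *The solution $G_+$ is holomorphic and nonzero on $U_+\cup\Gamma\cup\{z_0\}$, and $\operatorname{Im}G_+(z_0)<0$.*

*Proof.* Where $\operatorname{Im}Y\ge\ell>\pi\delta$, we have $\operatorname{Im}r\ge\ell-\pi\delta$. Since $G_+=r^{-1/2}(1+O(r^{-3/2}))$, it follows that $G_+\in V$ there once $\operatorname{Re}z$ is large. Sweeping gives $G_+\in V$ on $U_+$, and Lemma 3.2 extends this to $\Gamma$.

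Continue $G_+$ along the wall from $+\infty$ to $z_0$. It is never real there, because the equation is real on the wall and $G_+\sim-ie^{-\operatorname{Re}z/2}$.

If $G_+$ reached $0$ at a point $z_1$, then $G_+^3\sim\frac32(z-z_1)$. So $\arg G_+$ would tend to $0$ or to $-\frac{2\pi}3$ along the wall. In the first case $G_+$ would be real on the wall. In the second it would leave $\overline V$ just below the wall. ∎

The solution $G_*$ has the expansion
$$G_*=\delta^{-1/2}-\frac{e^z}{2(1+\delta^{3/2})}+\cdots .$$
A positive solution on a real line cannot reach $0$ when moving to the right. So $G_*$ is positive on the whole real axis and on the whole wall. On the wall, $G_*\ge\delta^{-1/2}$.

**Lemma 4.2.** *The solution $G_*$ is holomorphic in $U_-$, and $\operatorname{Im}G_*<0$ there.*

*Proof.* Take $Z=2G_*+Y$ as the independent variable. Then
$$\frac{dz}{dZ}=G^2,\qquad 2G=Z-Y(z),\qquad 2\frac{dG}{dZ}=1-rG^2, \tag{4.1}$$
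and this system has no singularity at $G=0$. Near $\operatorname{Re}z=-\infty$, the function $Z$ maps $\Sigma$ conformally onto the left end of the strip $\Pi=\{0<\operatorname{Im}Z<\pi\delta\}$, and $\operatorname{Im}G<0$ there.

Solve (4.1) to the right along a horizontal line in $\Pi$. We show that the solution exists for all time, with $z\in\Sigma$ and $\operatorname{Im}G<0$.

*The sign of $\operatorname{Im}G$.* While $z\in\overline\Sigma$ we have $\operatorname{Im}r\ge0$, so $(\operatorname{Im}G)'\le C|\operatorname{Im}G|$ locally. Hence $\operatorname{Im}G$ stays negative. It follows that $\operatorname{Im}Y>\operatorname{Im}Z>0$, so $z$ cannot reach the real axis.

*The wall.* We have $\operatorname{Re}G>0$ as long as $\operatorname{Re}Z\le\operatorname{Re}Y_0$. Indeed, up to a first zero of $\operatorname{Re}G$ we would have $\operatorname{Re}Y\le\operatorname{Re}Y_0$, so $Y$ would remain under the slit. Then $\operatorname{Re}r\ge0$, and at that zero $2\operatorname{Re}G'=1+|G|^2\operatorname{Re}r>0$. This is impossible.

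At a point of the wall, $\operatorname{Re}Y\le\operatorname{Re}Y_0$. So $\operatorname{Re}G>0$ there also when $\operatorname{Re}Z>\operatorname{Re}Y_0$. In either case $(\operatorname{Im}z)'=2\operatorname{Re}G\operatorname{Im}G<0$. Hence the wall is never reached.

*Blow-up.* If $\operatorname{Re}z\to-\infty$ in finite time, then $\operatorname{Re}z'>0$ eventually, which is absurd. If $\operatorname{Re}z\to+\infty$, then $G\sim-e^z/2$ and $(e^{-2z})'\to-\frac12$. So $\operatorname{Im}z$ tends to $0$ or to $\pi$. But $(\operatorname{Im}z)'=2\operatorname{Re}G\operatorname{Im}G$ is eventually positive in the first case and negative in the second. Both are impossible.

Thus $z(Z)$ is holomorphic on $\Pi$, with $\operatorname{Im}G<0$. It extends to the real line, where it is real.

Now continue $G_*$ along a horizontal $Y$-line in $U_-$. It stays bounded on bounded intervals. As long as $Z\in\Pi$, it agrees with the solution just constructed, so $G_*\ne0$ and $\operatorname{Im}Z<\operatorname{Im}Y<\pi\delta$. Also, $Z$ cannot become real, because $z$ is not real. So $Z$ remains in $\Pi$, and the continuation never stops. ∎

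### 4.2. A simple turning point

Consider
$$2\frac{dW}{dx}=x-W^{-2},\qquad T=-\tfrac25x^{5/2}. \tag{4.2}$$
As in §4.1, there is a unique solution $W\sim x^{-1/2}$ that is slow at infinity along a ray with $|\arg x|<\frac\pi5$. It is slow for large $|x|$ in closed subsectors of $|\arg x|<\frac{3\pi}5$. It is positive on $[0,\infty)$, since it cannot reach $0$ as $x$ decreases.

The rotated solution $\tilde W(x)=e^{-2\pi i/5}W(e^{-4\pi i/5}x)$ has the corresponding properties around the ray $\arg x=\frac{4\pi}5$.

**Lemma 4.3.** *Consider a sequence of equations (1.4) in which*
$$r=a(\zeta_0-\zeta)\big(1+O(|\zeta-\zeta_0|)\big)$$
*uniformly on a disc of fixed radius, with $|a|\to\infty$ and $h^2a=O(1)$. Put $x=a^{3/5}(\zeta_0-\zeta)$, $G_0\approx a^{-1/5}x^{-1/2}$ and $T(\zeta_0)=0$.*

*Take three smooth arcs issuing from $\zeta_0$, with directions in fixed compact subsets of*
$$|\arg x|<\tfrac\pi5,\qquad \tfrac\pi5<\arg x<\tfrac{3\pi}5,\qquad \tfrac{3\pi}5<\arg x<\pi .$$
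*Let $G^1$ and $G^2$ be slow on the first and third arc respectively, at a small fixed distance from $\zeta_0$. Then $a^{1/5}G^1\to W$ and $a^{1/5}G^2\to\tilde W$ locally uniformly, for large $|x|$, in the sectors reaching from these arcs to the middle one.*

*Prolong the middle arc by a descending path on which $\sup|E|+\int|E|^2|dT|\to0$. At its endpoint,*
$$G^2-G^1=\kappa\,a^{-4/5}\,T'e^{-T}(1+o(1)), \tag{4.3}$$
*where $\kappa\neq0$ is an absolute constant with $\arg\kappa=-\frac{13\pi}{10}$.*

*Proof.* Near $\zeta_0$ we have $|E|\le C/|T|$. By Lemma A.1, each solution is slow in the sector between its own arc and the middle arc, for $|x|\ge M$ with $M$ large. After rescaling, any limit solves (4.2) and is slow at infinity along the relevant ray. So the limits are $W$ and $\tilde W$.

Apply this to $G_*$ as $\delta\to\infty$. The rescaled domains $U_-$ exhaust the sector $0<\arg x<\frac\pi2$. By Lemma 4.2 and Montel's theorem, $W$ is holomorphic in that sector. It has no zeros there, since $2W^2W'=xW^2-1$.

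On the ray $\arg x=\frac{2\pi}5$ we have $\tilde W=e^{-2\pi i/5}\overline W$. So $e^{i\pi/5}(\tilde W-W)$ is purely imaginary on this ray. At $x=0$ it equals $-2i\sin(\frac\pi5)W(0)$, and by uniqueness it never vanishes. Hence
$$\arg(\tilde W-W)=-\tfrac{7\pi}{10}\quad\text{on the whole ray.} \tag{4.4}$$

By Lemma A.1(c), the limit $\kappa=\lim(\tilde W-W)e^Tx^{-3/2}$ exists along this ray and is nonzero. It has the same value along every ray of the middle sector. Its argument is $-\frac{7\pi}{10}-\frac{3\pi}5$.

Finally, $a^{4/5}(G^2-G^1)e^T/T'$ equals $\kappa+O(M^{-5/2})+o(1)$ at $|x|=M$ on the middle arc. By Lemma A.1(c), it changes by $O(M^{-5/2})+o(1)$ along the rest of the path. Let $M\to\infty$. ∎

### 4.3. Proof of Theorem 1.4

Let $n$ be large and put $\varrho=(n+\frac45)^{2/3}$. Choose a real $z_*$ such that $e^{z_*}$ is a large fixed multiple of $\varrho$.

*Step 1: the $T$-plane.* Put $z=\log\delta+p$. Then $T=\delta^{3/2}X$, where
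$$X=\int_{i\pi}^p(1+e^s)^{3/2}\,ds .$$
This Schwarz–Christoffel map takes $|\operatorname{Im}p|<\pi$ onto a polygonal surface with vertices $0$ and $-2\pi i$, each of angle $\frac{5\pi}2$. The surface contains the half-plane $\operatorname{Re}X>0$ and the half-strip $\{\operatorname{Re}X\le0,\ -2\pi<\operatorname{Im}X<0\}$.

After reflection across the right part of the line $\operatorname{Im}p=\pi$, the inverse map is holomorphic in the sector $-\frac\pi2<\arg X<\frac{7\pi}2$. In the half-strip, the half-plane and closed subsectors, $|\delta^{3/2}E|$ is at most $C$ divided by the distance to the nearer vertex.

*Step 2: $S$ has exactly $n$ zeros in $|\delta|<\varrho$.* Let $\delta=\varrho e^{-i\varphi}$ with $0\le\varphi\le\pi$, so that $\arg T=\arg X-\frac32\varphi$. Put
$$A=\kappa\,\delta^{-4/5}\,T'(z_*)\,e^{-T(z_*)} .$$
The ray $\arg T=\pi$ lies in the sector of Step 1, so $G_+$ is slow on it for $|T|\ge M$. The segment from $0$ to $T(z_*)$ is descending.

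If $\varphi\ge\frac\pi{12}$, then the ray $\arg T=-\frac{9\pi}{16}$ also lies in the sector, and $G_-$ is slow on it. Lemma 4.3, with $a=\delta$, gives
$$(G_+-G_-)(z_*)=A(1+o(1)).$$

If $\varphi\le\frac\pi{12}$, then segments with $|\arg dX|\le\frac\pi4$ are descending. They carry $G_*$, as a slow solution, through the half-strip and on to the segments joining the two vertices to $X(z_*)$. Lemma 4.3 and its mirror image give
$$(G_+-G_*)(z_*)=A(1+o(1)),\qquad (G_--G_*)(z_*)=\frac{\bar\kappa}{\kappa}\,e^{-2\pi i\delta^{3/2}}A(1+o(1)).$$
Therefore
$$(G_+-G_-)(z_*)=A\Big[1-e^{-2\pi i(\delta^{3/2}-3/10)}+o(1)\Big]. \tag{4.5}$$

Along our arc, $\delta^{3/2}$ starts at $n+\frac45$ and moves into the lower half-plane, where the exponential decays. So the bracket has positive real part. It equals $2+o(1)$ at $\varphi=0$, and $1+o(1)$ at $\varphi=\frac\pi{12}$.

As $\varphi$ goes from $0$ to $\pi$, $\arg\delta^{-4/5}$ increases by $\frac{4\pi}5$, and $\arg T'(z_*)$ returns to $0$. Meanwhile $\operatorname{Im}T(z_*)$ goes from $-\pi(n+\frac45)$ to $0$. So $\arg S$ changes by $-n\pi$ along the clockwise lower semicircle. Since $S$ is real on the real axis, it has exactly $n$ zeros in the disc.

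*Step 3: $S$ has at least $n$ distinct zeros in $(0,\varrho)$.* Let $0<\delta\le\varrho$. Take a path in $U_-$ that starts at $z_0$, follows $\Gamma$ closely until $\operatorname{Re}z=z_*$, and then drops to $z_*$.

By Lemmas 4.1 and 4.2, both $G_+$ and $G_*$ are regular on this path. Their difference has negative imaginary part at $z_0$, so it never vanishes. Let $\Theta(\delta)$ be its argument at $z_*$, continued from the value in $(-\pi,0)$ at $z_0$. Then $\Theta$ is continuous, and $S(\delta)=0$ whenever $\Theta(\delta)\in\pi\mathbb Z$.

As $\delta\to0$, the path has length $O(\log\frac1\delta)$, and $r$ is bounded on it. Also, $G'$ is bounded wherever $|G|\ge1$. Since $G_+(z_*)=O(1)$ and $G_*(z_0)\ge\delta^{-1/2}$, we have along the path
$$G_+=O(\log\tfrac1\delta),\qquad G_*=G_*(z_0)+O(\log\tfrac1\delta).$$
Hence $\Theta\to-\pi$.

At $\delta=\varrho$, we may deform the path to the one used in Step 2. Indeed, both paths lie in $U_-$, where $G_*$ is regular. Between them, $G_+$ is slow for $|T|\ge M$. For $|T|\le M$ it converges, after rescaling, to $\tilde W$, which is regular at $0$ and for $\frac{3\pi}{10}<\arg x<\frac{13\pi}{10}$.

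By (4.4), the continuous argument in (4.3) is obtained with $\arg\kappa=-\frac{13\pi}{10}$ exactly. Thus
$$\Theta(\varrho)=\pi\big(n+\tfrac45\big)-\tfrac{13\pi}{10}+o(1)=\pi\big(n-\tfrac12\big)+o(1).$$
So $\Theta$ takes each of the values $0,\pi,\dots,(n-1)\pi$.

Steps 2 and 3 show that all zeros of $S$ are positive and simple. Formula (4.5) holds for all large real $\delta$, so it places $\delta_n^{3/2}$ within $o(1)$ of $\mathbb Z+\frac3{10}$. The count in Step 2 identifies the integer as $n$. ∎

## 5. Selection of Finger Width for Small Undercooling

In this section $\frac12<\lambda\le\lambda^*$ and $k\to0$. Constants depend only on $\lambda^*$.

### 5.1. Continuation to the axis

The Saffman–Taylor solution is $R_\gamma=1+i\gamma/\xi$, with $\theta_\gamma=\arctan(\gamma/\xi)$. Let $v_\gamma$ be the corresponding function $v$.

**Lemma 5.1.** *We have $0\le v-v_\gamma\le Ck\min(1,\zeta^{3/2})$. Moreover, $R=R_\gamma(1+O(k))$ uniformly in each sector $\eta\le\arg t\le2\pi-\eta$.*

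*Proof.* We have $e^{\mathcal Hv_\gamma}=\sec\theta_\gamma$ and $0\le v_\gamma''\cos\theta_\gamma\le C$. So $v_\gamma$ is a subsolution. Also $v_{\gamma'}+Ck$ is a supersolution, where $\gamma'=\gamma-O(k)$ is chosen so that its value at $0$ is $L$. Hence
$$0\le v-v_\gamma\le\int_0^\zeta(\theta_\gamma-\theta_{\gamma'}),$$
which gives the first assertion. The second follows from
$$\log\frac R{R_\gamma}=-\frac1\pi\int_0^\infty\frac{(v-v_\gamma)(s)}{4\sinh^2\frac{s-\zeta}2}\,ds .\qquad∎$$

We describe paths in the coordinate $P=\int_0^\zeta(R_\gamma-2)$. On the interface, $P=-\log(1+\xi^2)+2i\gamma\arctan\xi$. So $P$ maps $\Sigma$ onto the upper half of the convex set
$$\mathcal K=\Big\{|\operatorname{Im}P|<\pi\gamma,\ \operatorname{Re}P<2\log\cos\frac{\operatorname{Im}P}{2\gamma}\Big\},$$
slit horizontally to the left of the point
$$P_0=(\gamma-1)\log(\gamma-1)-(\gamma+1)\log(\gamma+1)+i\pi(\gamma-1).$$
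At $P_0$ we have $R_\gamma=2$.

Let $P_3$ be the point of $\partial\mathcal K$ vertically above $P_0$, and let $P_1$ be the midpoint of $[P_0,P_3]$. Let $P_2$ be the real point for which $[P_0,P_2]$ is parallel to $[P_1,0]$. Their common direction $-\psi$ stays in a compact subset of $(-\frac\pi2,0)$.

Write $\zeta_j$ for the preimage of $P_j$, $j=1,2,3$. Let $\mathcal T$ be the closed trapezoid with vertices $P_0,P_1,0,P_2$. Let $\mathcal T_M$ be the part of $\mathcal T\setminus\{0\}$ on which $|P-P_0|\ge Mk^{2/3}$.

**Lemma 5.2.** *For $M$ large and $k$ small, $G$ continues as a slow solution to $\mathcal T_M$. The finger is analytic if and only if $G$ is real at one point of the axis in $\mathcal T_M$.*

*Proof.* *Slowness above the slit.* Suppose that $U_+$ contains the disc of radius $\rho$ about $\zeta$. The Schwarz lemma gives $|w'|\le2|\operatorname{Im}w|/\rho$. Since $|\operatorname{Im}w|^2\le|w^2-1|$, we obtain
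$$|q|^2|1+q|\le8k^2\rho^{-2}|R-2|^{-3}.$$
So $q$ is near $0$ or near $-1$.

Join any point of $[P_1,P_3)$ to the tail by a horizontal $P$-line. By Lemma 5.1, the last estimate applies uniformly along this line. At the tail, $q\to0$ and $G/G_0\to1$. Hence $G$ is slow, with $q=O(k)$, on compact subsets of $[P_1,P_3)$.

*Estimates on the trapezoid.* The function $\log(R_\gamma-2)$ has bounded imaginary part on $\mathcal K$ minus the slit and its mirror image. This bounds its derivative in terms of the distance to the boundary.

Harnack's inequality above the slit gives $\operatorname{Im}R_\gamma\ge C^{-1}|P-P_0|$ on $[P_0,P_1]$. Near the tip, $R_\gamma\sim-2\gamma^2/P$. Therefore, on $\mathcal T$,
$$\Big|\frac{d\log(R_\gamma-2)}{dP}\Big|\le\frac C{|P|\,|P-P_0|},\qquad |R_\gamma-2|\ge\frac{|P-P_0|}{C|P|}.$$

By Lemma 5.1, the ratio $(R-2)/(R_\gamma-2)$ is close to $1$ on discs of radius $C^{-1}|P||P-P_0|$ about the points of $\mathcal T_M$. Cauchy's estimate then gives
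$$|E|\le Ck\,|P-P_0|^{-3/2}\quad\text{on }\mathcal T_M .$$

Up to a factor close to $1$, we have $k\,dT/dP=(R_\gamma(R_\gamma-2))^{1/2}$. Since $R_\gamma(R_\gamma-2)=-1-\gamma^2/t$, this square root has argument in $[0,\frac\pi2]$. On $[P_0,P_3]$ its argument is at least $C^{-1}$. Near $P_0$ this follows by harmonic measure, because the argument equals $\frac\pi2$ on the upper side of the slit.

*Paths.* To reach a point $P\in\mathcal T_M$, go down from $P_1$ to $P_0+i\min(|P_1-P_0|,2|P-P_0|)$, and then go straight to $P$. These paths stay at distance at least $C^{-1}|P-P_0|$ from $P_0$. They are descending with a uniform margin, since a nearly vertical last segment lies close to the vertical side. Lemma A.1 now proves the first assertion.

*The tip.* On the side $[P_1,0)$ we have $w^2=1+2/((1+q)(R-2))$, and $\arg(R-2)$ stays away from $0$ and $\pi$. So $w$ lies in the fourth quadrant there. Also, $\operatorname{Im}Y$ decreases strictly to $0$ along this side.

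Sweeping continues $w$, with values in $V$, to the region between this side and the interface. On both sides of this region $w\to1$ at the tip; on the interface this follows from Lemma 5.1. Lindelöf's theorem for the bounded function $1/(w-i)$ gives $w\to1$ throughout the region. Lemma 3.1 applies. ∎

### 5.2. Full inner problem analysis

**Lemma 5.3.** *Consider a sequence of fingers with $k\to0$.*

(a) *If $\delta\to\delta_\infty<\infty$, put $z=\zeta-\log(4h^2)$. Then $G\to G_+(z_*;\delta_\infty)$ at each large real $z=z_*$.*

(b) *If $\delta\to\infty$, then at the point $\zeta_2$,*
$$G-G_*=\kappa\,a^{-4/5}\,T'e^{-T}(1+o(1)).$$
*Here $a>0$, $T'>0$, $\operatorname{Im}T=-\pi\mu$, and $G_*$ is real.*

*Proof.* (a) By Lemma 5.1 and $k=o(h^2)$, we have $r\to\delta_\infty+e^z$ locally uniformly. By Lemma 5.2, any limit of $G$ solves (1.5) and is slow on the limit of $\mathcal T_M$. The vertical side becomes a descending curve asymptotic to $\operatorname{Im}z=\frac\pi2$, that is, to $\arg T=\frac{3\pi}4$. So the limit is $G_+$.

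(b) We may assume that $\gamma$ converges. Since $k=o(\gamma-1)$, the function $r/\delta$ converges locally uniformly in the variable $u=e^\zeta/(\gamma^2-1)$. Its limit is that of $(R_\gamma-2)/(\gamma-1)$, which equals $1+u$ when $\gamma\to1$. The only zero of the limit is a simple zero at $u=-1$.

Thus $r$ has a simple zero $\zeta_0$ on the wall, with $a=-r'(\zeta_0)\asymp\delta$ and $h^2a=O(1)$. On compact $u$-sets avoiding $-1$, we have $E=O(1/\mu)$. The side $[P_0,P_2]$ has $T$-length $O(\mu)$.

The solution $G_*$ is slow along the wall to the left of $\zeta_0$. Segments of direction $-\psi/2$ from the lower side of the slit are descending. They carry $G_*$ over the whole region to the left of $[P_0,P_2]$, apart from a small neighbourhood of $P_0$. This region includes the axis, so $G_*(\zeta_2)$ is real.

Near the turning point, $P-P_0$ is asymptotic to a negative multiple of $x^2$. The lower side of the slit, the side $[P_0,P_2]$ and the side $[P_0,P_1]$ therefore have directions
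$$\arg x=0,\qquad \arg x=\tfrac12(\pi-\psi),\qquad \arg x=\tfrac{3\pi}4 .$$
Shift these arcs by $o(1)$ so that they issue from $\zeta_0$, and apply Lemma 4.3.

Finally, $T'$ is positive on the axis and on the wall to the left of $\zeta_0$, and $T'(-\infty)=\mu$. Moving the path of integration to $-\infty$ gives $\operatorname{Im}T(\zeta_2)=-\pi\mu$. ∎

In case (b), it follows that $\operatorname{Im}G(\zeta_2)$ is a positive multiple of
$$\sin\pi\big(\mu-\tfrac{13}{10}\big)+o(1). \tag{5.1}$$

To show that each zero gives only one finger, we need a Lipschitz estimate.

**Lemma 5.4.** *Let two fingers have the same $c$, and widths differing by $\Delta=O(k^{2/3})$. Then $|\hat R-R|\le C\Delta$ on compact subsets of $\{t\notin[0,\infty)\}$, and $|\hat w(\zeta_1)-w(\zeta_1)|\le C\Delta$.*

*Proof.* By (2.4), the difference $f=\hat v-v$ is $O(\Delta)$. Integrating by parts in (1.1) gives the first assertion.

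Let $\omega$ be a smooth cutoff equal to $1$ near $\zeta_3$. On its support, both $\theta$ and $\hat\theta$ tend uniformly to $\theta_\gamma$, by Lemma 5.1 and monotonicity. Subtracting the two equations (2.1) and using (2.3) gives
$$k|f''|\le C\big(|\mathcal Hf|+|f'|+\Delta\big).$$

The operator taking $f'$ to $\mathcal Hf$ is a Hilbert transform plus an operator with smooth kernel. Its commutator with $\omega$ also has a smooth kernel, and one more integration by parts gives
$$\|\omega\mathcal Hf\|_2\le C\big(\|\omega f'\|_2+\Delta\big).$$
Integration by parts also gives
$$\|\omega f'\|_2^2\le C\Delta\big(\|\omega f''\|_2+\|\omega f'\|_2\big).$$
Together these yield $\|\omega f''\|_2\le C\Delta k^{-2}$. Hence $\hat\theta-\theta$ and $\hat R-R$ are $O(\Delta k^{-2})$ near $\zeta_3$, up to the interface.

Along $[P_3,P_1]$ we have
$$k(\hat w-w)'=B(\hat w-w)-(\hat R-R)+O(\Delta),\qquad B=-\frac{2(w+\hat w)}{(w^2-1)(\hat w^2-1)} .$$
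On a fixed half-disc at $\zeta_3$, the function $-\operatorname{Im}w$ is positive and harmonic, with boundary values $\cos\theta\ge C^{-1}$. The same holds for $\hat w$. So $B=O(1)$ near $\zeta_3$, and an initial piece of length $\varepsilon$ amplifies the difference by at most $e^{C\varepsilon/k}$.

On the rest of the segment both solutions are slow, so $B=-kT'(1+o(1))$, and the segment is descending. This contracts the difference by a factor $e^{-1/(Ck)}$, with $C$ independent of $\varepsilon$. The forcing there contributes $O(\Delta)$. Choose $\varepsilon$ small. ∎

### 5.3. Proof of Theorem 1.5

We enlarge $\lambda^*$ slightly and take $\eta$ small. Call the interval $|\mu-\delta_n^{3/2}|<\eta$ the $n$th *window*. By Corollary 3.4, only $\lambda>\frac12$ needs to be considered. Each claim below is proved by taking a sequence of counterexamples with $c\to0$, and passing to case (a) or case (b) of Lemma 5.3.

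*Every analytic finger lies in a window.* In case (a), Lemmas 5.2 and 5.3 force $S(\delta_\infty)=0$. In case (b), use (5.1) and Theorem 1.4.

*Every window contains an analytic finger.* The zeros of $S$ are simple. So in either case $\operatorname{Im}G$, evaluated on the axis, has opposite signs at the two ends of the window. It depends continuously on $\lambda$, so it vanishes in between.

*No window contains two analytic fingers.* Suppose that $\lambda$ and $\hat\lambda=\lambda+\Delta$ are both analytic widths in one window. By the first claim, their values of $\mu$ differ by $o(1)$. Since $\partial_\lambda\mu\asymp\sqrt\delta/h^2$, the number $p_1=\sqrt\delta\,\Delta/h^2$ tends to $0$.

For complex $|p|\le1$, interpolate linearly between the two sets of data:
$$\big(k_p,R_p,w_p(\zeta_1)\big)=\big(k,R,w(\zeta_1)\big)+\frac p{p_1}\big(\hat k-k,\ \hat R-R,\ \hat w(\zeta_1)-w(\zeta_1)\big).$$
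Solve (1.3) with these data, and let $G_p$ be the rescaled solution.

By Lemma 5.4, the quantities $k_p/k-1$, $R_p-R$ and $w_p(\zeta_1)-w(\zeta_1)$ are all $O(h^2\delta^{-1/2})$. For $M$ large, this is small compared with $|R_\gamma-2|$ on $\mathcal T_M$, away from the tip. In case (b) it is $o(\gamma-1)$.

The continuation from $\zeta_1$ in Lemma 5.2, and the asymptotic formulas of Lemma 5.3, used only this closeness and slowness at $\zeta_1$. They therefore hold uniformly in $p$.

Let $\zeta_*$ be the evaluation point in Lemma 5.3. The function
$$\Phi(p)=G_p(\zeta_*)-\overline{G_{\bar p}(\zeta_*)}$$
is holomorphic, and it vanishes at both $p=0$ and $p=p_1$.

In case (a), $r_p\to\delta_\infty+bp+e^z$ with $b>0$. So $\Phi$ tends to a nonvanishing multiple of $S(\delta_\infty+bp)$.

In case (b), after passing to a subsequence, $\mu_p=\mu+bp+o(1)$ with $b>0$. The quantities $G_*$, $a$, $T'$ and $T+i\pi\mu_p$ are holomorphic in $p$ and real for real $p$. So $\Phi$ is a nonvanishing holomorphic multiple of $\sin\pi(\mu_p-\frac{13}{10})+o(1)$.

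In both cases the normalized limit has a simple zero at $p=0$. This contradicts Hurwitz's theorem. ∎

## 6. Analytic Fingers for Every $c<1$

Fix $c\in(0,1)$ and let $\lambda\to1$, so that $k=\pi c(1+\gamma)\to\infty$. Constants may now depend on $c$.

### 6.1. The shape of a wide finger

Put $\Lambda=-tR^2/k^2$ and $\vartheta_0=\vartheta(0+)$. By (2.2),
$$\Lambda=(\pi c)^{-2}(-t)^{2\vartheta_0/\pi}\exp\Big(\frac2\pi\int_{(0,\infty)}\log\frac{t'-t}{t'+1}\,d\vartheta(t')\Big). \tag{6.1}$$
By (2.3), $0\le d\vartheta/d\xi\le C$.

The $\xi$-derivative of the last exponent in (6.1) is therefore a Cauchy integral with bounded, integrable density. It is bounded in $L^2$ on the real line, and it is $O(1+|\log\operatorname{Im}\xi|)$ above that line. In particular, this exponent is uniformly bounded and equicontinuous on bounded sets.

Let $\zeta^\lambda=\inf\{\zeta>0:\vartheta\ge k^{-1/2}\}$, and let $\xi^\lambda$ be the corresponding value of $\xi$.

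**Lemma 6.1.** *For $\lambda$ near $1$, the point $\zeta^\lambda$ stays in a compact subset of $(0,\infty)$, and $\vartheta_0=0$.*

*Proof.* Beyond $\zeta^\lambda$ we have $\tan\theta\le Ck^{1/2}\theta$, and $\int\theta=O(\log k)$. By (2.5), this part of the interface has height at most $c+o(1)$.

So the arc $(0,\zeta^\lambda)$ has height at least $1-c-o(1)$. By (2.3), $\zeta^\lambda$ is bounded below. Then (2.5) shows that this height is in fact $1-c+o(1)$.

If $\zeta^\lambda\to\infty$, then $|\Lambda|\to(\pi c)^{-2}$. The lower limit of the same height would then be at least
$$\frac1\pi\int_0^\infty\frac{dt}{\sqrt t\,(1+t)}=1,$$
a contradiction.

Suppose that $\vartheta_0>0$. Since $\vartheta_0\le k^{-1/2}$, formula (6.1) gives $|\Lambda|\ge C^{-1}$ for $\vartheta_0\le\xi\le\xi^\lambda$. On this interval, (1.2) gives
$$\frac{d\vartheta}{d\xi}\ge\frac1C-\frac{C\xi}{k\vartheta}.$$
For a small fixed $b>0$, the inequality $\vartheta\ge b\xi$ holds at $\xi=\vartheta_0$. For large $k$ it then persists up to $\xi^\lambda$. This contradicts $\vartheta(\zeta^\lambda)=k^{-1/2}$. ∎

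Thus the functions $\log\Lambda$ form a precompact family on bounded sets, including the tip. In any limit, $d\vartheta$ vanishes on $[0,\lim\zeta^\lambda)$. On that interval the limit of $\Lambda$ is positive and nonincreasing.

Also, $\theta\ge C^{-1}$ on bounded sets. Otherwise $\theta'=(\sec\theta-|R|)/k$ would make $\theta$ negative. So a definite part of the measure $d\vartheta$ lies beyond any fixed point. By (6.1), on bounded sets we therefore have
$$-\pi+2\eta\le\arg\Lambda\le0$$
for some $\eta>0$.

Fix a small $\varepsilon>0$. Define $\zeta_b<\zeta^\lambda$ by
$$\sin\vartheta(\zeta_b)=\frac{1+\varepsilon}{|R(\zeta^\lambda)|}.$$
On $[\zeta_b,\zeta^\lambda]$ we have $|R|\sin\vartheta\ge1+\frac\varepsilon2$. Hence (1.2) gives $\vartheta'\ge C^{-1}\varepsilon$ there. So $\zeta^\lambda$ and $\zeta_b$ depend continuously on $\lambda$, and $\zeta^\lambda-\zeta_b\to0$. At $\zeta_b$ it follows that
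$$1+q=\frac1{1+\varepsilon}+o(1). \tag{6.2}$$

### 6.2. Completion of the proof of Theorem 1.3

Use the coordinate $s=\log\frac{1+t}{-t}$, with $0\le\operatorname{Im}s\le\pi$. The axis is the real line, the tip is at $+\infty$, and the interface is the half-line $\operatorname{Re}s>0$, $\operatorname{Im}s=\pi$. For bounded $t$,
$$dT=k\Lambda\,(1+o(1))\,ds .$$
Let $s_b$ correspond to $\zeta_b$. Then $\operatorname{Re}s_b\ge C^{-1}$.

The paths used below are horizontal, or cross the strip at a fixed angle. On them, a subarc of unit $T$-length has $s$-length $O(1/k)$. By the bounds following (6.1), $\log(R-2)$ has variation $o(1)$ on every such subarc. So Lemma A.1 applies whenever the path is descending.

Let $\tilde w$ be the real solution of (1.3) with $\tilde w>1$ and $q=0$ at $s=0$. The real axis is descending. For small $\eta$, so are the segments leaving it in the direction $e^{i(\pi/2-\eta)}$. Hence $\tilde w$ is slow, with $q=o(1)$, throughout $\operatorname{Re}s\ge\operatorname{Re}s_b$.

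The interface is descending from $s_b$ towards the tip. So by (6.2), $w$ is slow along it. Choose $s_2$ so large that $|\arg\Lambda|\le\frac\pi8$ for $\operatorname{Re}s\ge s_2$. Segments leaving this part of the interface in the direction $e^{-i\pi/4}$ are descending. They continue $w$ to a punctured half-disc at the tip, where $w\to1$.

By (6.2), $w-\tilde w=(\varepsilon+o(1))/R$ at $s_b$. So its argument there is $-\frac\pi2+o(1)$. Continue this argument along the interface to $s_2+i\pi$, and then straight to the real point $s_2+\pi$. Call the result $\Theta(\lambda)$. It is continuous for $\lambda$ near $1$.

By Lemma A.1(a), the integral of $|q|\,|dT|$ along this path is $o(k)$ for both solutions. Lemma A.1(b) then gives
$$\Theta(\lambda)=-k\operatorname{Im}\int\Lambda\,ds+o(k)=\pi k\,\Lambda\big|_{t=0}+o(k).$$
For the last equality, move the path towards the tip. Every limit of $\Lambda$ is real on both edges of the strip to the right of $s_b$.

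Since $\Lambda|_{t=0}\ge C^{-1}$, we have $\Theta(\lambda)\to+\infty$. So $\Theta(\lambda)\in\pi\mathbb Z$ for a sequence of widths tending to $1$. For these widths $w$ is real at a point of the axis, and the finger is analytic by Lemma 3.1. Together with (2.5) and Corollary 3.4, this proves Theorem 1.3. ∎

## 7. Conclusion and Discussion

Kinetic undercooling allows exactly one symmetric finger of each width, and selection comes entirely from analyticity at the tip. This accounts for both the continuum computed in [4] and the discrete branches of [2, 5]. The hypothesis in [8] holds at every zero of the Stokes constant. For small $c$, these zeros account for all analytic fingers with $\lambda\le\lambda^*$.

One would like to prove that, for every $c<1$, the analytic widths form a single increasing sequence tending to $1$. We have not proved this in full. We obtain infinitely many analytic widths for every $c<1$, but discreteness and the exact count only in the range of Theorem 1.5. Section 6 holds $c$ fixed and does not treat the limit $\lambda\to1$ with $k$ fixed. We also do not derive the higher terms of the expansion in $\epsilon^{2/3}$ stated in [8].

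## Appendix A. Slow Solutions along Descending Paths

**Lemma A.1.** *For each $\eta>0$ there are $\varepsilon_0$ and $C$ with the following property. Consider (1.4), with $h$ possibly complex, along a path parametrized by $s=\int|dT|$. Assume that $|\arg dT|\le\frac\pi2-\eta$ and $|\chi|\le2$. Assume also that $\int|E|\,ds\le\varepsilon\le\varepsilon_0$ on every subarc of length at most $1$.*

(a) *A solution that starts near $G_0$ with $|q|\le\varepsilon$ continues along the whole path, and*
$$|q(s)|\le|q(0)|e^{-s/C}+2\int_0^se^{-(s-s')/C}|E|\,ds'\le C\varepsilon .$$

(b) *Two distinct such solutions satisfy $|q_1-q_2|\le C\varepsilon e^{-s/C}$ and*
$$\frac{d}{dT}\log(G_1-G_2)=-1+O(|q_1|+|q_2|).$$

(c) *The logarithm of $(G_1-G_2)e^T/T'$ changes by at most $C\big(\varepsilon+\int|E|^2ds\big)$ along the path.*

(d) *If the path is infinite in the backward direction, exactly one solution is slow along all of it. This solution depends holomorphically on holomorphic parameters.*

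*Proof.* We have $G=G_0\big((1+\chi q)/(1+q)\big)^{1/2}$, and differentiation gives
$$\frac{dq}{dT}=-q(1+q)^{3/2}(1+\chi q)^{1/2}-(1+q)E. \tag{A.1}$$
While $|q|$ is small, this implies $d|q|/ds\le-\frac12|q|\sin\eta+2|E|$. This proves (a). Subtracting two copies of (A.1) gives the first bound in (b).

Subtracting two copies of (1.4) gives
$$\frac d{dT}\log(G_1-G_2)=-\frac{G_1+G_2}{2G_0}(1+q_1)(1+q_2)=-1-\frac{3+\chi}2\,q_1+O\big(|q_1|^2+|q_1-q_2|\big).$$
This completes (b).

Next, $d\log T'/dT=\frac12(3+\chi)E$. By (A.1),
$$q_1+E=-\frac{dq_1}{dT}+O\big(|q_1|^2+|q_1E|\big).$$
So the logarithmic derivative of the expression in (c) is
$$\frac{3+\chi}2\,\frac{dq_1}{dT}+O\big(|q_1|^2+|q_1E|+|q_1-q_2|\big).$$
Integrate by parts, using $d\chi/dT=\chi(1-\chi)E$. By (a) and Young's inequality, $\int|q_1|^2ds\le C(\varepsilon^2+\int|E|^2ds)$. This proves (c).

For (d), start solutions with $q=0$ further and further back along the path. By (b) they converge, uniformly in the parameters. The same estimate gives uniqueness. ∎
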